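\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\tH}{\widetilde{H}_N}
\newcommand{\eH}{e_{\rm H}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\ps}[1]{\langle #1\rangle}

\title[A resolvent proof of the Bogoliubov spectrum]
{A resolvent proof of the Bogoliubov spectrum of mean-field Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lewin, Nam, Serfaty and Solovej on the
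excitation spectrum of $N$ bosons in the mean-field regime, under their original
assumptions. We show directly that the many-body Hamiltonian converges to the
Bogoliubov Hamiltonian in the norm resolvent sense. The argument needs no
localization in Fock space, no trial spaces and no Bogoliubov transformation in
infinite dimensions. It also gives the convergence of the eigenvectors in the
energy norm without the strong condensation assumption.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Bogoliubov \cite{Bog} proposed in 1947 that the low-lying excitations of a weakly
interacting Bose gas are governed by a quadratic Hamiltonian. In the mean-field
regime, this was proved by Seiringer \cite{Sei} and Grech--Seiringer \cite{GS} for
confined gases with a bounded interaction of positive type. Lewin, Nam, Serfaty and
Solovej \cite{LNSS} then found a general theorem, which allows for singular
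interactions of either sign and for an essential spectrum. Later works deal with
large volumes \cite{DN}, collective excitations \cite{NS} and higher order
corrections \cite{BPS}, and other methods were developed on the torus
\cite{Piz,Mit}. All of these ask more of the interaction than \cite{LNSS} does.
We refer to \cite{Nam} for a review.

Our aim is to give a simpler proof of the main theorem of \cite{LNSS}, in its full
generality. It concerns the Hamiltonian
\[
H_N=\sum_{i=1}^N T_i+\frac1{N-1}\sum_{1\le i<j\le N}w(x_i-x_j)
\qquad\text{on }\ \gH^N=\bigotimes_{\rm sym}^N L^2(\Omega),
\]
where $\Omega\subset\R^d$ is open and $N\ge2$. Let $\eH$ be the Hartree energy and
let $\bH$ be the Bogoliubov Hamiltonian. The theorem compares the low spectrum of
$\bH$ with that of $\tH=U_N(H_N-N\eH)U_N^*$, where $U_N$ removes the condensate from
a wave function. We obtain all its spectral statements from the single limit
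\begin{equation}\label{eq:intro}
\boxed{\lim_{N\to\infty}\big\|U_N(H_N-N\eH+z)^{-1}U_N^*-(\bH+z)^{-1}\big\|=0.}
\end{equation}

The main difficulty is the following. Relative to the kinetic energy of the
excitations, $\tH-\bH$ has size $\sqrt{\N_+/N}$, where $\N_+$ is the number of
excitations. Condensation only tells us that this number and this energy are $o(N)$,
whereas an error $o(1)$ is wanted. In \cite{LNSS} this is overcome by localizing to
$\N_+\le M$, in the manner of Lieb and Solovej \cite{LS}. Upper and lower bounds are
then proved separately, with different scales $M$ and with a control on the
dimension of the localized spaces.

We use instead the resolvent identity. If $G_N$ and $G$ are the two resolvents in
\eqref{eq:intro}, then up to a harmless term
\[
G-G_N=G\,(\tH-\bH)\,G_N .
\]
The whole factor $\sqrt{\N_+}$ can be put on the left, where it is absorbed by $G$.
There remains $N^{-1/2}$ times the square root of the kinetic energy on the right,
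which is $o(N^{1/2})$. So the bound $o(N)$ is exactly what is needed, and nothing has
to be localized.

Two other parts of the proof also become shorter. First, we write $H_N-N\eH$ in terms
of one two-body operator. The cancellations due to Hartree's equation are then
immediate, and a single bound on that operator replaces the term by term estimates
of \cite[Sections 4 and 5]{LNSS}. Second, we derive the properties of $\bH$ by
comparison with finitely many harmonic oscillators. This replaces the theory of
quasi-free states used in \cite[Appendix A]{LNSS}. Apart from basic spectral theory
(closed forms, the min-max principle and Weyl's theorem \cite{RS}), the only result
we quote is the existence of normal modes in finite dimensions.

Several ingredients come from earlier work. The setting and the map $U_N$ are those
of \cite{LNSS}, and our bound \eqref{eq:compare} is a weighted version of
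\cite[Proposition 5.1]{LNSS}. The reduction to a two-body operator is classical
\cite{Col}, and two particles are split into condensed and excited parts in
\cite{Pic,Sei,Mit}. The double commutator identity we use is the one behind the IMS
formula \cite{CFKS}. A bound on the product of $\N_+$ and the kinetic energy already
appears in \cite[Lemma 2]{Sei}. Asking for regularity of the limiting problem only
is the idea of the Aubin--Nitsche duality argument in numerical analysis \cite{Nit}.
The closest use of resolvents is by Bo{\ss}mann, Petrat and Seiringer \cite{BPS}, who
expand $G_N$ around $G$ to all orders, but take the convergence of the eigenvalues
from \cite{LNSS} as an input. Weighted bounds on an inverse are also used in
\cite{CZW}, to obtain a strong resolvent limit.

The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:bounds}
and~\ref{sec:apriori} contain the estimates, which are combined in
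Section~\ref{sec:proof}. Appendix~\ref{app} deals with $\bH$. We do not discuss the
separate theorem of \cite{LNSS} on positive temperatures.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

The following three assumptions are those of \cite{LNSS}. Inequalities and matrix
elements of operators are meant in the sense of forms, and inner products are
linear in the second variable.

\medskip
\noindent(A1) (One- and two-body operators). \emph{$T$ is self-adjoint and bounded
below on $L^2(\Omega)$, and $w$ is real, even and measurable. For some
$0<\alpha_1<1$ and $\alpha_2,C>0$,}
\[
-\alpha_1(T_1+T_2+C)\le w(x_1-x_2)\le\alpha_2(T_1+T_2+C)\qquad\text{on }L^2(\Omega^2).
\]

The form of $H_N$ is then closed on the form domain of $\sum_iT_i$, and this defines
$H_N$. We set $E(N)=\inf\sigma(H_N)$ and
\[
\eH=\inf_{\|u\|=1}\Big\{\ps{u,Tu}+\tfrac12\ps{u\otimes u,w\,u\otimes u}\Big\}.
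\]
Given a minimizer $u_0$, let $P=|u_0\rangle\langle u_0|$, $Q=1-P$ and
$\gH_+=QL^2(\Omega)$. The Euler--Lagrange equation reads
\begin{equation}\label{eq:hartree}
hu_0=0,\qquad h:=T+|u_0|^2*w-\mu_{\rm H},\qquad \mu_{\rm H}=2\eH-\ps{u_0,Tu_0}.
\end{equation}
Let $K_1$ be the compression to $\gH_+$ of the operator with kernel
$u_0(x)w(x-y)\overline{u_0(y)}$, and let $K_2=(Q\otimes Q)(w\,u_0\otimes u_0)$. We
also regard the function $K_2$ as the kernel of an operator from $\overline{\gH}_+$
to $\gH_+$. Finally, let $A=h+K_1$ on $\gH_+$.

\medskip
\noindent(A2) (Hartree theory). \emph{Up to a phase, $\eH$ has exactly one minimizer
$u_0$ in the form domain of $T$. It satisfies $w\,u_0\otimes u_0\in L^2(\Omega^2)$
and, for some $\eta>0$,}
\begin{equation}\label{eq:nondeg}
\begin{pmatrix}A&K_2\\K_2^*&\overline A\end{pmatrix}\ge\eta
\qquad\text{on }\gH_+\oplus\overline{\gH}_+ .
\end{equation}

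\noindent(A3) (Complete condensation). \emph{For each $R>0$ there is a sequence
$\eps_R(N)\to0$ such that $\|Q_1\Psi\|^2\le\eps_R(N)$ for all normalized
$\Psi\in\gH^N$ with $\ps{\Psi,H_N\Psi}\le E(N)+R$.}
\medskip

In terms of the one-body density matrix,
$\|Q_1\Psi\|^2=1-\ps{u_0,\gamma_\Psi u_0}/N$. We shall use (A3) through the numbers
\[
\delta_N:=\frac1N+\inf_{R>0}\Big(\eps_R(N)+\frac1R\Big),
\qquad\text{which satisfy}\quad\lim_{N\to\infty}\delta_N=0 .
\]

Adding a constant to $T$ changes neither $H_N-N\eH$ nor $h$, so we assume from now on
that $T\ge1$. The letter $C$ stands for positive constants independent of $N$.
Testing (A1) on $f\otimes u_0$ gives $(1-\alpha_1)T-C\le h\le CT$. Since $K_1$ is
Hilbert--Schmidt and $A\ge\eta$ by \eqref{eq:nondeg}, it follows that
\begin{equation}\label{eq:AT}
C^{-1}\ps{f,Tf}\le\ps{f,Af}\le C\ps{f,Tf}\qquad\text{for }f\in\gH_+ .
\end{equation}

\subsection{The Bogoliubov Hamiltonian}

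Let $\gH_+^n=\bigotimes_{\rm sym}^n\gH_+$ and $\F_+=\bigoplus_{n\ge0}\gH_+^n$. For
$\Phi=(\phi_n)\in\F_+$ and a one-body operator $X$, we write
$\ps{\Phi,\dG(X)\Phi}=\sum_{n\ge1}n\ps{\phi_n,X_1\phi_n}$ and $\N_+=\dG(1)$. Our
energy norm and energy space are
\[
\|\Phi\|_T^2=\|\Phi\|^2+\ps{\Phi,\dG(T)\Phi},\qquad
\D=\{\Phi\in\F_+:\ \|\Phi\|_T<\infty\}.
\]
The Bogoliubov Hamiltonian is
\[
\bH=\dG(A)+\frac12\iint\Big(K_2(x,y)a^*(x)a^*(y)+\overline{K_2(x,y)}a(x)a(y)\Big)
\,{\rm d}x\,{\rm d}y .
\]
In other words, it is the Hermitian form whose matrix elements between
$\phi\in\gH_+^m$ and $\psi\in\gH_+^n$, with $m\ge n$, are
\begin{equation}\label{eq:H}
\ps{\phi,\bH\psi}=
\begin{cases}
n\ps{\phi,A_1\psi}&\text{if }m=n,\\
\frac12\sqrt{m(m-1)}\,\ps{\phi,K_2\otimes\psi}&\text{if }m=n+2,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By the Cauchy--Schwarz inequality, for any $K\in\gH_+^2$,
\begin{equation}\label{eq:pair}
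\sum_{n\ge0}\sqrt{(n+2)(n+1)}\,\big|\ps{\phi_{n+2},K\otimes\phi_n}\big|
\le\|K\|_{L^2}\ps{\Phi,(\N_++1)\Phi}.
\end{equation}
Together with \eqref{eq:AT}, this shows that $\bH$ is a bounded form on $\D$:
\begin{equation}\label{eq:Hbounded}
|\ps{\Phi',\bH\Phi}|\le C\|\Phi'\|_T\|\Phi\|_T .
\end{equation}

We denote by $\lambda_1(X)\le\lambda_2(X)\le\cdots$ the min-max values of an operator
$X$. Their limit is $\lambda_\infty(X):=\inf\sess(X)$, which is $+\infty$ if the
essential spectrum is empty. The next statement collects known facts
\cite[Theorem 2.1 and Appendix A]{LNSS}. We prove it in Appendix~\ref{app}.

\begin{theorem}[Bogoliubov Hamiltonian]\label{thm:H}
Assume {\rm(A1)} and {\rm(A2)}. Then
\begin{equation}\label{eq:Hlower}
\ps{\Phi,\bH\Phi}\ge C^{-1}\|\Phi\|_T^2-C\|\Phi\|^2\qquad\text{for }\Phi\in\D,
\end{equation}
so that $\bH$ defines a self-adjoint operator with form domain $\D$. Moreover,
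\[
\lambda_2(\bH)-\lambda_1(\bH)\ge\eta,\qquad
\lambda_\infty(\bH)-\lambda_1(\bH)=\inf\sess(h)\ge\eta .
\]
\end{theorem}

This operator is the Friedrichs extension considered in \cite{LNSS}, since finite
sums of symmetric products of vectors of $D(h)\cap\gH_+$ are dense in $\D$. Its form
norm is equivalent to $\|\cdot\|_T$.

\subsection{The excitation map}

For $\phi\in\gH_+^n$ with $n\le N$, we set
\begin{equation}\label{eq:U}
U_N^*\phi=\binom Nn^{-1/2}\sum_{\substack{J\subset\{1,\dots,N\}\\|J|=n}}\phi_J,
\qquad \phi_J:=\phi\big((x_j)_{j\in J}\big)\prod_{j\notin J}u_0(x_j).
\end{equation}
Terms with different sets $J$ are orthogonal. Expanding $1=\prod_j(P_j+Q_j)$, we see
that $U_N^*$ is unitary from $\F_+^{\le N}=\bigoplus_{n\le N}\gH_+^n$ onto $\gH^N$.
We extend it by zero to $\F_+$. Its adjoint $U_N$ is the map of
\cite[Section 2.3]{LNSS}.

The projections $P$ and $Q$ are bounded on $D(T^{1/2})$, because $u_0$ belongs to
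this space. Hence $U_N$ maps the form domain of $H_N$ onto $\D\cap\F_+^{\le N}$, and
\[
\tH:=U_N(H_N-N\eH)U_N^*
\]
is well defined as a form on $\D$. A fraction $n/N$ of the sets $J$ in \eqref{eq:U}
contain the index $1$. Therefore, if $\Phi=U_N\Psi$,
\begin{equation}\label{eq:count}
\ps{\Phi,\N_+\Phi}=N\|Q_1\Psi\|^2,\qquad
\ps{\Phi,\dG(T)\Phi}=N\|T_1^{1/2}Q_1\Psi\|^2 .
\end{equation}

\subsection{Convergence of the spectrum and of the resolvent}

\begin{theorem}[Excitation spectrum]\label{thm:main}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A3)}.

\smallskip\noindent
$(i)$ \emph{(Weak convergence).} For all $\Phi,\Phi'\in\D$, we have
$\ps{\Phi',\tH\Phi}\to\ps{\Phi',\bH\Phi}$ as $N\to\infty$.

\smallskip\noindent
$(ii)$ \emph{(Min-max values).} For every $1\le L\le\infty$,
\[
\boxed{\lim_{N\to\infty}\big(\lambda_L(H_N)-N\eH\big)=\lambda_L(\bH).}
\]
In particular,
\[
\lim_{N\to\infty}\big(\inf\sess(H_N)-\lambda_1(H_N)\big)
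=\inf\sess(\bH)-\lambda_1(\bH)=\inf\sess(h)>0 .
\]

\noindent
$(iii)$ \emph{(Ground state).} The number $\lambda_1(\bH)$ is a simple eigenvalue,
and so is $\lambda_1(H_N)$ for large $N$. With suitable phases, the normalized ground
states satisfy $\|U_N\Psi_N^{(1)}-\Phi^{(1)}\|_T\to0$.

\smallskip\noindent
$(iv)$ \emph{(Lower eigenvectors).} Let $\lambda_L(\bH)<\inf\sess(\bH)$. Then
$\lambda_L(\bH)$ and, for large $N$, $\lambda_L(H_N)$ are the $L$-th eigenvalues of
$\bH$ and $H_N$. Any sequence of normalized eigenvectors $\Psi_N^{(L)}$ for
$\lambda_L(H_N)$ has a subsequence along which
\[
\boxed{\big\|U_N\Psi_N^{(L)}-\Phi^{(L)}\big\|_T\to0,}
\]
where $\Phi^{(L)}$ is an eigenvector of $\bH$ for $\lambda_L(\bH)$. Furthermore,
\begin{equation}\label{eq:rate}
\lambda_L(H_N)=N\eH+\lambda_L(\bH)+O(N^{-1/2}).
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.2]{LNSS} and is a little stronger. There, the spectral
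gap in $(ii)$ is only bounded from below, and the eigenvectors converge in the form
norm only under a strong condensation assumption (A3s), which we do not need. For the
eigenvalues in \eqref{eq:rate}, the error given in \cite{LNSS} is
$O(\eps_R(N)+N^{-1/3})$.

We call a real number $z$ \emph{admissible} for a given $N$ if
\[
\bH+z\ge1\qquad\text{and}\qquad H_N-N\eH+z\ge1 .
\]
This forces $z\ge1$, since $\bH$ has zero expectation in the vacuum. We then write
\[
G=(\bH+z)^{-1},\qquad G_N=U_N(H_N-N\eH+z)^{-1}U_N^* .
\]
The precise form of \eqref{eq:intro} is the following.

\begin{theorem}[Resolvent]\label{thm:res}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A3)}. There is a constant $C$ such that, for all
$N\ge2$ and all admissible $z$,
\[
\boxed{\|G_N-G\|\le C\sqrt{\delta_N}.}
\]
\end{theorem}

\section{Bounds on the excitation Hamiltonian}\label{sec:bounds}

We use the weight
\[
W=\big(1+\min\{\N_+,N\}\big)^{1/2},
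\]
and we write $W_n$ for its value on $\gH_+^n$. It maps $\D$ into itself, and
$\|W\Phi\|\le\|\Phi\|_T$.

\begin{proposition}[Form bounds]\label{prop}
Assume {\rm(A1)} and {\rm(A2)}, and let $\Phi,\Phi'\in\D$. Then
\begin{equation}\label{eq:compare}
\big|\ps{\Phi',(\tH-\bH)\Phi}\big|\le\frac C{\sqrt N}\,\|W\Phi'\|_T\,\|\Phi\|_T .
\end{equation}
If $X=\bH+z$ or $X=\tH+z$ with $z\in\R$, then, with $C$ independent of $z$,
\begin{equation}\label{eq:comm}
\ps{W\Phi,XW\Phi}\le{\rm Re}\,\ps{W^2\Phi,X\Phi}+C\|\Phi\|_T^2 .
\end{equation}
Finally, if $\Phi\in\F_+^{\le N}$, then
\begin{equation}\label{eq:garding}
\ps{\Phi,\tH\Phi}\ge C^{-1}\|\Phi\|_T^2-C\|W\Phi\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The two-body operator.} Let $S=T_1+T_2$ and
\[
B=S+w(x_1-x_2)-2\eH .
\]
Since $H_N-N\eH=(N-1)^{-1}\sum_{i<j}B_{ij}$, we have for symmetric $\Psi,\Psi'$
\begin{equation}\label{eq:reduced}
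\ps{\Psi',(H_N-N\eH)\Psi}=\frac N2\ps{\Psi',B\Psi}.
\end{equation}
By (A1),
\begin{equation}\label{eq:B}
B\ge(1-\alpha_1)S-C,\qquad|\ps{F',BF}|\le C\|S^{1/2}F'\|\,\|S^{1/2}F\|.
\end{equation}
The value of $\mu_{\rm H}$ in \eqref{eq:hartree} gives, for $f,g\in D(T^{1/2})$,
\begin{equation}\label{eq:B1}
\ps{f\otimes u_0,B\,g\otimes u_0}=\ps{f,hg}.
\end{equation}
If in addition $f,g\in\gH_+$, then
\begin{equation}\label{eq:B2}
\ps{f\otimes u_0,B\,u_0\otimes g}=\ps{f,K_1g},\qquad
\ps{f\otimes g,B\,u_0\otimes u_0}=\ps{f\otimes g,K_2},
\end{equation}
because only $w$ contributes to these two matrix elements.

\medskip\noindent
\emph{Step 2. Proof of \eqref{eq:compare}.} Let $\phi\in\gH_+^m\cap\D$ and
$\psi\in\gH_+^n\cap\D$ with $m\ge n$. We claim that $\ps{\phi,\tH\psi}=0$ if $m>n+2$,
and that
\begin{equation}\label{eq:element}
\big|\ps{\phi,(\tH-\bH)\psi}\big|\le C\frac{W_m}{\sqrt N}\|\phi\|_T\|\psi\|_T .
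\end{equation}
For $m>N$ this follows from \eqref{eq:Hbounded}, since then $U_N^*\phi=0$ and
$W_m\ge\sqrt N$. So let $m\le N$, and insert \eqref{eq:U} in \eqref{eq:reduced}. As
$B$ acts on $x_1$ and $x_2$ only, $\ps{\phi_I,B\psi_J}$ vanishes unless $I$ and $J$
agree outside $\{1,2\}$. We sort the remaining terms according to
$j=|I\cap\{1,2\}|$ and $k=|J\cap\{1,2\}|$. These satisfy $j-k=m-n$, which proves the
first claim. The $\binom{N-2}{n-k}$ choices of $J\setminus\{1,2\}$ contribute
equally. Thus
\[
\ps{\phi,\tH\psi}=\sum_{j-k=m-n}b_{jk},\qquad
b_{jk}=\frac N2\sqrt{p_j(m)\,p_k(n)}\ \sideset{}{'}\sum\ps{\phi_I,B\psi_J}.
\]
The primed sum runs over the at most four choices of $I\cap\{1,2\}$ and
$J\cap\{1,2\}$, and $p_k(n)=\binom{N-2}{n-k}\big/\binom Nn$, that is,
\[
p_0(n)=\tfrac{(N-n)(N-n-1)}{N(N-1)},\qquad
p_1(n)=\tfrac{n(N-n)}{N(N-1)},\qquad
p_2(n)=\tfrac{n(n-1)}{N(N-1)} .
\]

By \eqref{eq:B1} and $hu_0=0$, we have $b_{00}=b_{10}=0$. By \eqref{eq:B1} and
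\eqref{eq:B2}, the primed sum equals $2\ps{\phi,A_1\psi}$ in $b_{11}$, and
$\ps{\phi,K_2\otimes\psi}$ in $b_{20}$. Comparing with \eqref{eq:H}, we find for
$m=n$ and $m=n+2$, respectively,
\begin{equation}\label{eq:b}
b_{11}=\frac{N-n}{N-1}\ps{\phi,\bH\psi},\qquad
b_{20}=\frac{\sqrt{(N-n)(N-n-1)}}{N-1}\ps{\phi,\bH\psi}.
\end{equation}
Both prefactors differ from $1$ by at most $(n+1)/(N-1)\le CW_m/\sqrt N$.

Only $b_{21}$ and $b_{22}$ are left, and they occur only for $n\ge1$. In that case
$p_k(n)\le(n/N)^k$ and
\[
\|S^{1/2}\psi_J\|^2\le C\ps{\psi,T_1\psi}\le Cn^{-1}\|\psi\|_T^2 ,
\]
and the same holds for $\phi$ and $m$. So \eqref{eq:B} gives, for $k=1,2$,
\[
|b_{2k}|\le CN\,\frac mN\Big(\frac nN\Big)^{k/2}\,
\frac{\|\phi\|_T\|\psi\|_T}{\sqrt{mn}}
\le C\sqrt{\frac mN}\,\|\phi\|_T\|\psi\|_T .
\]
In view of \eqref{eq:Hbounded}, this proves \eqref{eq:element}. The forms are
Hermitian and $W_{m+2}\le2W_m$, so \eqref{eq:element} holds for $m<n$ as well. Summing
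over $|m-n|\le2$ with the Cauchy--Schwarz inequality gives \eqref{eq:compare}.

\medskip\noindent
\emph{Step 3. Proof of \eqref{eq:comm}.} We have
\[
{\rm Re}\,\ps{W^2\Phi,X\Phi}-\ps{W\Phi,XW\Phi}
=\frac12\sum_{1\le|m-n|\le2}(W_m-W_n)^2\ps{\phi_m,X\phi_n}.
\]
The constant $z$ does not contribute to this sum, and $|W_m-W_n|\le1$ in it. Each
matrix element is bounded by $C\|\phi_m\|_T\|\phi_n\|_T$, by \eqref{eq:Hbounded},
\eqref{eq:element} and $W_m^2\le2N$. This gives \eqref{eq:comm}.

\medskip\noindent
\emph{Step 4. Proof of \eqref{eq:garding}.} Let $\Psi=U_N^*\Phi$ and
$F=(1-P_1P_2)\Psi$. Replacing $\Psi$ by $F$ in $\frac N2\ps{\Psi,B\Psi}$ removes
exactly the terms with $j=0$ or $k=0$. Among these, only the $b_{20}$ and their
conjugates are nonzero, and their sum is bounded by $C\|W\Phi\|^2$ because of
\eqref{eq:b} and \eqref{eq:pair}. Hence, by \eqref{eq:B},
\[
\ps{\Phi,\tH\Phi}\ge\frac{1-\alpha_1}2N\|S^{1/2}F\|^2-CN\|F\|^2-C\|W\Phi\|^2 .
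\]
Now we use \eqref{eq:count}. Since $1-P_1P_2\le Q_1+Q_2$, we have
$N\|F\|^2\le2\ps{\Phi,\N_+\Phi}$. Since $Q_1\Psi=Q_1F$ and $Q$ is bounded on
$D(T^{1/2})$, we have $\ps{\Phi,\dG(T)\Phi}\le CN\|S^{1/2}F\|^2$. This gives
\eqref{eq:garding}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section we assume (A1)--(A3). The number $z$ is admissible, and the constants
do not depend on it. The first lemma is the only place where condensation enters.

\begin{lemma}[Coercivity]
We have
\begin{align}
\|\Phi\|_T^2&\le C\ps{\Phi,(\bH+z)\Phi}&&\text{for }\Phi\in\D,\label{eq:coerH}\\
\|\Phi\|_T^2&\le CN\delta_N\ps{\Phi,(\tH+z)\Phi}
&&\text{for }\Phi\in\D\cap\F_+^{\le N}.\label{eq:coerN}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:Hlower}, because both $\bH$ and $1$ are at
most $\bH+z$. For the second, let $\Phi=U_N\Psi$ be normalized. By admissibility,
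\[
e:=\ps{\Phi,(\tH+z)\Phi}\ge1+\ps{\Psi,H_N\Psi}-E(N)\ge1 .
\]
Let $R>0$. If $e\le R$, then (A3) and \eqref{eq:count} give
$\ps{\Phi,\N_+\Phi}\le N\eps_R(N)e$. If $e>R$, then $\ps{\Phi,\N_+\Phi}\le N\le Ne/R$.
Since $R$ is arbitrary, $\|W\Phi\|^2\le N\delta_Ne$. We insert this in
\eqref{eq:garding} and use $\ps{\Phi,\tH\Phi}\le e\le N\delta_Ne$.
\end{proof}

\begin{lemma}[The resolvent of $\bH$ absorbs the weight]\label{lem:G}
For all $\Xi\in\F_+$,
\[
\|WG\Xi\|_T\le C\|\Xi\|.
\]
\end{lemma}

\begin{proof}
Let $\|\Xi\|=1$ and $\Theta=G\Xi$. By \eqref{eq:coerH},
$\|\Theta\|_T^2\le C\ps{\Theta,\Xi}\le C$. Applying \eqref{eq:coerH} to $W\Theta$, and
then \eqref{eq:comm}, we get
\[
\|W\Theta\|_T^2\le C\,{\rm Re}\,\ps{W^2\Theta,\Xi}+C
\le C\|W^2\Theta\|+C\le C\|W\Theta\|_T+C .
\]
As $\|W\Theta\|_T$ is finite, the lemma follows.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

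\subsection{Proof of Theorem \ref{thm:res}}

Let $\Xi,\Xi'\in\F_+$ be normalized, and put $\Theta=G\Xi$ and $\Phi=G_N\Xi'$. Then
$(\bH+z)\Theta=\Xi$ and $(\tH+z)\Phi=\mathbf 1(\N_+\le N)\,\Xi'$. Therefore
\[
\ps{\Xi,(G-G_N)\Xi'}=\ps{\Theta,\Xi'}-\ps{\Xi,\Phi}
=\ps{\Theta,(\tH-\bH)\Phi}+\ps{\Theta,\mathbf 1(\N_+>N)\,\Xi'} .
\]
The last term is at most $N^{-1/2}\|W\Theta\|$ in modulus. With \eqref{eq:compare} we
obtain
\[
\big|\ps{\Xi,(G-G_N)\Xi'}\big|\le\frac C{\sqrt N}\,\|W\Theta\|_T\,\big(\|\Phi\|_T+1\big).
\]
Lemma~\ref{lem:G} gives $\|W\Theta\|_T\le C$, and \eqref{eq:coerN} gives
$\|\Phi\|_T^2\le CN\delta_N\ps{\Phi,\Xi'}\le CN\delta_N$. Since $\delta_N\ge1/N$, the
right side is at most $C\sqrt{\delta_N}$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

We have $W_n^2/N\le2$, and $W_n^2/N\to0$ for each fixed $n$. By dominated convergence,
$N^{-1/2}\|W\Phi'\|_T\to0$ for every $\Phi'\in\D$. So $(i)$ follows from
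\eqref{eq:compare}.

\subsubsection*{Step 1. Min-max values}
By the spectral theorem and the min-max principle,
\[
\frac1{\lambda_L(\bH)+z}=\sup_{\dim Y=L}\ \min_{\Xi\in Y,\ \|\Xi\|=1}\ps{\Xi,G\Xi}.
\]
The same formula relates $\lambda_L(H_N)-N\eH$ to $G_N$, since extending a positive
operator by zero does not change these max-min values. Theorem~\ref{thm:res} thus
gives
\begin{equation}\label{eq:minmax}
\left|\frac1{\lambda_L(H_N)-N\eH+z}-\frac1{\lambda_L(\bH)+z}\right|\le C\sqrt{\delta_N}
\end{equation}
for all admissible $z$ and all finite $L$. The constant does not depend on $L$, so
$L=\infty$ is allowed too.

Take first $L=1$ and, for each $N$, the smallest admissible $z$. Then one of the two
denominators in \eqref{eq:minmax} equals $1$, and hence both tend to $1$. This shows
that $\lambda_1(H_N)-N\eH\to\lambda_1(\bH)$. Consequently the fixed number
$z=2-\lambda_1(\bH)$ is admissible for all large $N$, and we keep this value from now
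on. Statement $(ii)$ follows from \eqref{eq:minmax} and Theorem~\ref{thm:H}.

\subsubsection*{Step 2. Eigenvectors}
Let $\lambda:=\lambda_L(\bH)<\lambda_\infty(\bH)$ and $\mu_N:=\lambda_L(H_N)-N\eH$. The
constants may now depend on $L$. By $(ii)$, $\lambda_L(H_N)<\lambda_\infty(H_N)$ for
large $N$. The min-max principle then says that $\lambda$ and $\lambda_L(H_N)$ are the
$L$-th eigenvalues. Let $\Pi$ be the projection onto $\ker(\bH-\lambda)$, which has
finite rank, and put
\[
\Phi_N=U_N\Psi_N^{(L)},\qquad\Phi_N^\perp=(1-\Pi)\Phi_N .
\]
Since $G_N\Phi_N=(\mu_N+z)^{-1}\Phi_N$, Theorem~\ref{thm:res} and $(ii)$ imply
$\|(G-(\lambda+z)^{-1})\Phi_N\|\to0$. The point $(\lambda+z)^{-1}$ is isolated in the
spectrum of $G$, and therefore $\|\Phi_N^\perp\|\to0$.

The vectors $\Pi\Phi_N$ are bounded in a finite-dimensional space, so a subsequence
converges. Its limit $\Phi^{(L)}$ is a normalized eigenvector, and
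$\Phi_N\to\Phi^{(L)}$ in $\F_+$ along this subsequence.

By Theorem~\ref{thm:H}, all this applies to $L=1$, and $\Pi$ then has rank one. By
$(ii)$, also $\lambda_1(H_N)<\lambda_2(H_N)$ for large $N$. If we choose the phases so
that $\ps{\Phi^{(1)},\Phi_N}\ge0$, the whole sequence converges.

\subsubsection*{Step 3. The energy norm}
All norms on the range of $\Pi$ are equivalent. To obtain the limits in $(iii)$ and
$(iv)$, it therefore remains to show that $\|\Phi_N^\perp\|_T\to0$. We apply
\eqref{eq:coerN} to $W\Phi_N$, and then use \eqref{eq:comm} and the eigenvalue
equation:
\[
\|W\Phi_N\|_T^2\le CN\delta_N\Big((\mu_N+z)\|W\Phi_N\|^2+C\|\Phi_N\|_T^2\Big)
\le CN\delta_N\|\Phi_N\|_T^2 .
\]
Since $\Pi$ commutes with $\bH$, it follows from \eqref{eq:coerH} and
\eqref{eq:compare} that
\begin{align*}
C^{-1}\|\Phi_N^\perp\|_T^2\le\ps{\Phi_N,(\bH+z)\Phi_N^\perp}
&=(\mu_N+z)\|\Phi_N^\perp\|^2-\ps{\Phi_N,(\tH-\bH)\Phi_N^\perp}\\
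&\le C\|\Phi_N^\perp\|^2+C\sqrt{\delta_N}\,\|\Phi_N\|_T\|\Phi_N^\perp\|_T .
\end{align*}
Here $\|\Phi_N\|_T\le C+\|\Phi_N^\perp\|_T$, while $\|\Phi_N^\perp\|$ and $\delta_N$
tend to zero. Hence $\|\Phi_N^\perp\|_T\to0$.

In particular, $\|\Phi_N\|_T$ is bounded. So is $\|W\Pi\Phi_N\|_T$, by
Lemma~\ref{lem:G} and $\Pi=(\lambda+z)G\Pi$. A last use of \eqref{eq:compare} gives
\[
(\mu_N-\lambda)\|\Pi\Phi_N\|^2=\ps{\Pi\Phi_N,(\tH-\bH)\Phi_N}=O(N^{-1/2}).
\]
Since $\|\Pi\Phi_N\|\to1$, this proves \eqref{eq:rate}.\qed

\appendix
\section{Bogoliubov Hamiltonian}\label{app}

We prove Theorem~\ref{thm:H}, using the classical theorem on normal modes
\cite{Wil,Colpa} in the following form. Let $a_1,\dots,a_r$ be the annihilation
operators of $r$ modes, let $c=(a_1,\dots,a_r,a_1^*,\dots,a_r^*)$, and let
\begin{equation}\label{eq:M}
M=\begin{pmatrix}D&\kappa\\ \overline\kappa&\overline D\end{pmatrix}
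\end{equation}
be a positive definite Hermitian $2r\times2r$ matrix. Then
$\frac12\sum_{j,k}M_{jk}c_j^*c_k$ is unitarily equivalent to
$\sum_{j=1}^r\nu_j(a_j^*a_j+\frac12)$, where the $\nu_j$ are the positive eigenvalues
of ${\rm diag}(1,-1)M$. Note that $M\ge\eta$ implies $\nu_j\ge\eta$, because
$|{\rm diag}(1,-1)Mx|=|Mx|\ge\eta|x|$.

\begin{proof}[Proof of Theorem \ref{thm:H}]
\emph{Step 1. Reduction to finitely many modes.} For $\eps>0$, let
$A_\eps=\eps\lceil A/\eps\rceil$. Then $A\le A_\eps\le A+\eps$, and $A_\eps$ has an
orthonormal basis of eigenvectors $v_1,v_2,\dots$. Let $V$ be the span of
$v_1,\dots,v_r$, with $r$ so large that the projection $K_\eps$ of $K_2$ onto
$V\otimes V$ satisfies $\|K_2-K_\eps\|_{L^2}\le\eps$. Define $\bH_\eps$ like $\bH$, with
$A_\eps$ and $K_\eps$ in place of $A$ and $K_2$. By \eqref{eq:pair},
\begin{equation}\label{eq:approx}
\pm(\bH-\bH_\eps)\le2\eps(\N_++1).
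\end{equation}
In the factorization $\F_+\simeq\F(V)\otimes\F(V^\perp)$ of the Fock space, and with
$a_j=a(v_j)$,
\begin{equation}\label{eq:split}
\bH_\eps=\Big(\frac12\sum_{j,k}M_{jk}c_j^*c_k-\frac12{\rm Tr}\,D\Big)\otimes1
+1\otimes\dG\big(A_\eps|_{V^\perp}\big).
\end{equation}
Here $M$ is given by \eqref{eq:M}, with $D_{jk}=\ps{v_j,A_\eps v_k}$ and
$\kappa_{jk}=\ps{v_j\otimes v_k,K_2}$. Restricting \eqref{eq:nondeg} to
$V\oplus\overline V$ and using $A_\eps\ge A$, we find $M\ge\eta$. In particular, the
operator in \eqref{eq:split} has form domain $\D$.

\medskip\noindent
\emph{Step 2. Lower bound.} Since $\sum_jc_j^*c_j=2\sum_ja_j^*a_j+r$, it follows from
$M\ge\eta$ and $A_\eps\ge\eta$ that $\bH_\eps\ge\eta\N_+-\frac12{\rm Tr}\,D$. Taking
$\eps=\eta/4$ in \eqref{eq:approx} gives
\begin{equation}\label{eq:number}
\bH\ge\frac\eta2\,\N_+-C .
\end{equation}
By \eqref{eq:pair}, we then have $\dG(A)\le\bH+C(\N_++1)\le C(\bH+C)$. Together with
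\eqref{eq:AT}, this proves \eqref{eq:Hlower}.

\medskip\noindent
\emph{Step 3. Spectral gaps.} By \eqref{eq:split} and the theorem on normal modes,
$\bH_\eps$ is unitarily equivalent to $\dG(\xi)$ plus a constant. Here $\xi\ge\eta$ is
obtained from $A_\eps$ by replacing its eigenvalues on $v_1,\dots,v_r$ with
$\nu_1,\dots,\nu_r$. The operator $\dG(\xi)$ is diagonal in the occupation number
basis. It vanishes on the vacuum and is at least $\eta$ on the orthogonal complement.

Moreover, $\lambda_\infty(\dG(\xi))=\lambda_\infty(\xi)$. Indeed, the one-particle
sector gives the inequality $\le$. Conversely, if $s<\lambda_\infty(\xi)$, only
finitely many modes have energy at most $s$. Each is occupied at most $s/\eta$ times in
a basis vector of energy at most $s$, so there are only finitely many such vectors.
Since $\xi-A_\eps$ has finite rank, we conclude that
\begin{equation}\label{eq:gaps}
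\lambda_2(\bH_\eps)-\lambda_1(\bH_\eps)\ge\eta,\qquad
\lambda_\infty(\bH_\eps)-\lambda_1(\bH_\eps)=\lambda_\infty(A_\eps).
\end{equation}

By \eqref{eq:approx} and \eqref{eq:number}, $\pm(\bH-\bH_\eps)\le C\eps(\bH+C)$ with $C$
independent of $\eps$. The min-max principle gives
$\lambda_L(\bH_\eps)\to\lambda_L(\bH)$ as $\eps\to0$, for all $1\le L\le\infty$.
Likewise $\lambda_\infty(A_\eps)\to\lambda_\infty(A)\ge\eta$. Finally,
$\lambda_\infty(A)=\inf\sess(h)$ by Weyl's theorem, as $K_1$ is compact. Letting
$\eps\to0$ in \eqref{eq:gaps} completes the proof.
\end{proof}

\end{document}
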